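\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bF}{{\mathbb F}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}

\title[The equation $AX^{4}-BY^{2}=1$]{Cyclotomic Conjugates and the Equation $AX^{4}-BY^{2}=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It is conjectured that $(t+1)X^{4}-tY^{2}=1$ has a positive solution other than
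$(1,1)$ only when $t=1$ or $t=m^{2}+m$. We prove this whenever $t+1$ is $2$, $3$
or $6$ times a square, settling the families recently left open by Walsh. For
arbitrary $t$, we show that a counterexample must have a prime index $p$ for
which the $p$-th real cyclotomic field has even class number.
\end{abstract}

\maketitle

\section{Introduction}

Walsh \cite{W} has recently returned to the problem of deciding when
\begin{equation}
\label{eq:AB}
AX^{4}-BY^{2}=1
\end{equation}
has two solutions in positive integers. By a theorem of Akhtari \cite{A}, it never
has more. The problem reduces to the equation $(t+1)X^{4}-tY^{2}=1$ with $t \geq 1$,
and so to finding the squares among the integers
$$
V_{n}(t)=\frac{\tau^{n}+\tau^{-n}}{\tau+\tau^{-1}},
\quad \mbox{where $\tau=\sqrt{t+1}+\sqrt{t}$ and $n$ is odd.}
$$
We have $V_{1}=1$, and $V_{3}=4t+1$ is a square exactly when $t=m^{2}+m$. The
conjecture (see \cite{TVW,BTW,W}) is that the only other square is Ljunggren's
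$V_{7}(1)=13^{2}$.

Togb\'e, Voutier and Walsh \cite{TVW} proved this for $n \equiv 1 \bmod 4$ by the
hypergeometric method. It is also known for $n=7$ and $11$ (see Section~2 of
\cite{A}), for $t \leq 204$ \cite{TVW}, when $t+1$ is a square \cite{BW}, and for
$t=m^{2}+m$ \cite{BTW}, which includes Bumby's equation $3X^{4}-2Y^{2}=1$ \cite{Bu}.
In \cite{W}, Walsh found evidence that a Jacobi symbol argument of Lin and Luo
extends to the cases where $t+1$ is $2$, $3$ or $6$ times a square, but left
these families open for $t>2$.

We solve all three families here. We also prove the conjecture, for all $t$ at
once, at every prime index $p$ for which $\bQ(\cos 2\pi/p)$ has odd class number.
We do not prove the conjecture in full.

Both results come from writing $V_{p}(t)$ as a product of algebraic conjugates.
For the first, we use Hilbert reciprocity to compare the signs of a number with
its residue modulo $4$, as in the theory of unit signatures \cite{AF}. For the
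second, we form a number of known norm from the square roots of two conjugates
and expand that norm $2$-adically, in the manner of Skolem. Numbers of this kind,
formed from roots of odd order, were used for Catalan's equation by Bugeaud and
Hanrot \cite{BH} and by Mih\u{a}ilescu \cite{Mi}. Square roots carry an unknown sign
at each prime above $2$, and we remove these signs by choosing conjugates that
differ by a power of the Frobenius automorphism.

The $abc$ inequality contained in the recently announced proof of Vojta's
conjecture \cite{O} implies that there are only finitely many counterexamples,
but does not by itself exclude them. We make no use of it.

\section{Notation}

Unless stated otherwise, $p \geq 7$ is a prime with $p \equiv 3 \bmod 4$. We put
$\zeta=e^{2\pi i/p}$ and $\bK=\bQ(\zeta+\zeta^{-1})$. We let $\cO$ be the ring of
integers of $\bK$, $\fp$ its prime above $p$, $h_{p}^{+}$ its class number and
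$\cC$ its class group modulo squares. The trace and norm from $\bK$ to $\bQ$ are
$\Tr$ and $\Nm$. The group $G=(\bZ/p\bZ)^{*}/\{ \pm 1\}$ has odd order
$g=(p-1)/2$, and $a \in G$ acts on $\bK$ by $\sigma_{a}:\zeta \mapsto \zeta^{a}$.

For $p \nmid k$, we put
$$
u_{k}=\zeta^{k}+\zeta^{-k}, \quad w_{k}=\zeta^{k}-\zeta^{-k} \quad \mbox{and} \quad
\theta_{k}=u_{k}^{2}+4t=w_{k}^{2}+4(t+1).
$$
The $u_{k}$ and $w_{k}/w_{1}$ are units of $\cO$. Also $w_{2k}=u_{k}w_{k}$,
$u_{2k}=u_{k}^{2}-2$ and $w_{k} \equiv u_{k} \bmod 2$.

For $\alpha,\beta \in \bK^{*}$, we let $\langle \alpha,\beta \rangle$ be the number,
modulo $2$, of real embeddings at which both are negative. This pairing is
bilinear and $G$-invariant.

For odd $n \geq 3$ and coprime positive integers $c$ and $e$ prime to $n$, let
$$
J(c/e)=\{ x \in (0,1/2): \cos 2\pi cx<0<\cos 2\pi ex \}
$$
and let $M_{n}(c/e)$ be the number of integers $m$ with $m/n \in J(c/e)$. We write
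$M=M_{p}$. Since $M(c/e)$ counts the embeddings with $u_{c}<0<u_{e}$, it depends
only on the class of $c/e$ in $G$. We put
$$
E(a)=M(a)+M(2a)+M(4a).
$$

Finally, $v$ is the $2$-adic valuation, $\nu=v(p+1)$, $\cO_{2}=\cO \otimes \bZ_{2}$
and $\log$ is the $2$-adic logarithm, with $\log(-1)=0$. We write $\lambda(x)$ for
the largest integer $k$ with $2^{k} \leq x$, and
$$
S(Z)=(1+4Z)^{1/2}=1+2Z-2Z^{2}+\cdots \in 1+2Z\bZ[[Z]].
$$

\section{Results}

\begin{prop}
\label{prop:1}
Suppose that $t \geq 1$ and that $V_{p}(t)$ is a square.

\noindent
{\rm (i)} Assume that $4 \nmid t$, and let $d_{0}$ be the odd part of the
squarefree part of $t+1$. Then $p \nmid d_{0}$, and the parity of
$$
\sum_{e|d_{0}} M(ea) \quad (\mbox{if } t \equiv 2,3 \bmod 4),
\qquad
\sum_{e|d_{0}} E(ea) \quad (\mbox{if } t \equiv 1 \bmod 4)
$$
does not depend on $a \in G$.

\noindent
{\rm (ii)} Let $a \not\equiv \pm 1 \bmod p$ be a power of $2$ such that $\sigma_{a}$
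acts trivially on $\cC$. Put $(z,x_{k})=(t,u_{k})$ if $t$ is even,
$(z,x_{k})=(t+1,w_{k})$ if $t$ is odd, and
$$
c_{j}(a)=\frac{(-1)^{j-1}}{j} \sum_{k+l=j-1} \binom{2k}{k} \binom{2l}{l}
\Tr \left( x_{1}^{-2k-1}x_{a}^{-2l-1} \right).
$$
Then $c_{j}(a) \in \bZ_{2}$ and, in $\bZ_{2}$,
\begin{equation}
\label{eq:series}
\sum_{j \geq 1} c_{j}(a)z^{j}=
\begin{cases}
0 & \mbox{if $t$ is even,} \\
-(\log p)/4 & \mbox{if $t$ is odd.}
\end{cases}
\end{equation}
\end{prop}

Each part of the Proposition leads to one of our theorems.

\begin{thm}
\label{thm:families}
Let $t+1=ds^{2}$, where $d \in \{2,3,6\}$ and $s$ is a positive integer. If
$n \geq 5$ is odd and $V_{n}(t)$ is a square, then $(t,n)=(1,7)$.
\end{thm}

\begin{rem}
Conjecture~3.1 of \cite{W} is an identity between Jacobi symbols, intended for
use when $d=3$ together with a sieve that depends on $t$. Our proof needs neither
the identity nor the sieve, and does not decide the identity.
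\end{rem}

\begin{thm}
\label{thm:class}
Let $t \geq 1$, let $n \geq 5$ be odd and suppose that $V_{n}(t)$ is a square, with
$(t,n) \neq (1,7)$. Then $n=p$ is a prime with $p \equiv 3 \bmod 4$, and $\sigma_{2}$
acts non-trivially on $\cC$. In particular, $h_{p}^{+}$ is even.
\end{thm}

We record one consequence of each theorem.

\begin{cor}
\label{cor:AB}
Let $A$ and $B$ be positive integers, with $A$ equal to $2$, $3$ or $6$ times a
square. Then \eqref{eq:AB} has more than one solution in positive integers if and
only if either $(A,B)=(2,1)$ or it has a solution with $AX^{4}=m^{2}+m+1$ for some
positive integer $m$.
\end{cor}

\begin{cor}
\label{cor:1000}
If $t \geq 1$, $n$ is odd, $5 \leq n<1000$ and $V_{n}(t)$ is a square, then
$(t,n)=(1,7)$.
\end{cor}

\begin{rem}
Corollary~\ref{cor:1000} relies on published tables of class numbers. The other
results need only the hand calculations given below.
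\end{rem}

\section{Preliminary Lemmas}

\begin{lem}
\label{lem:prime}
Let $t \geq 1$, let $n \geq 5$ be odd and suppose that $V_{n}(t)$ is a square. Then
$n$ is a prime and $n \equiv 3 \bmod 4$. If $t$ is odd, then $n \equiv 7 \bmod 8$.
If $3|(t+1)$, then $n \equiv 2 \bmod 3$.
\end{lem}

\begin{proof}
We have $V_{-1}=V_{1}=1$ and $V_{k+2}=(4t+2)V_{k}-V_{k-2}$. Hence, for odd $k$,
\begin{equation}
\label{eq:cong}
V_{k} \equiv 1 \bmod 4 \quad \mbox{and} \quad V_{k} \equiv (-1)^{(k-1)/2}k \bmod (t+1),
\end{equation}
while $V_{k} \equiv 5 \bmod 8$ if $t$ is odd and $k \equiv 3 \bmod 8$. So the last two
assertions follow from the first.

It is proved in \cite{TVW} that $V_{4k+1}(t)$ is not a square for any $k,t \geq 1$.
Thus $n=\ell m$, where $\ell \equiv 3 \bmod 4$ is prime and $m \equiv 1 \bmod 4$. Now
$V_{n}(t)=V_{m}(t)V_{\ell}(t')$ with $t'+1=(t+1)V_{m}(t)^{2}$. By \eqref{eq:cong},
the greatest common divisor of these two factors divides $\ell$, so $V_{m}(t)$ is a
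square or $\ell$ times a square. The latter is impossible modulo $4$, and
\cite{TVW} then gives $m=1$.
\end{proof}

\begin{lem}
\label{lem:ideal}
If $k \not\equiv \pm l \bmod p$, then $\theta_{k}-\theta_{l}$ generates $\fp$. If
$V_{p}(t)$ is a square, then $p \nmid (t+1)$, the ideal $(\theta_{1})$ is the square of an
ideal prime to $2p$, and $\bK(\sqrt{\theta_{1}})/\bK$ is unramified at every place.
\end{lem}

\begin{proof}
We have $\theta_{k}-\theta_{l}=w_{k+l}w_{k-l}$ and
$V_{p}(t)=\prod_{k=1}^{g} \left( \tau^{2}+\tau^{-2}+u_{2k} \right)=\Nm \theta_{1}$.

If $p|(t+1)$, then $\fp$ exactly divides $\theta_{1}=w_{1}^{2}+4(t+1)$, as $g>1$. Then
$p$ exactly divides $V_{p}(t)$, which is impossible. So the $\theta_{k}$ are prime to
$\fp$, and hence pairwise coprime for $1 \leq k \leq g$. Each therefore generates
the square of an ideal. Lastly, $\theta_{1}$ is totally positive and
$\theta_{1} \equiv u_{1}^{2} \bmod 4$.
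\end{proof}

The next lemma is known (see Section~2 of \cite{A}), but it has a short proof here.

\begin{lem}
\label{lem:7}
If $t \geq 1$ and $V_{7}(t)$ is a square, then $t=1$.
\end{lem}

\begin{proof}
Since $h_{7}^{+}=1$, Lemma~\ref{lem:ideal} gives $\theta_{1}=\beta_{1}^{2}$ with
$\beta_{1} \in \cO$. The conjugates $\beta_{1},\beta_{2},\beta_{3}$ are congruent modulo
$\fp$, and $\beta_{i}^{2}-\beta_{j}^{2}$ generates $\fp$. So the $\beta_{i}+\beta_{j}$,
$i<j$, are units, and their product is $\pm 1$.

Put $y_{i}=|\beta_{i}|>2\sqrt{t}$. The $\beta_{i}$ cannot all have the same sign, so let
$\beta_{k}$ have the opposite sign to $\beta_{i}$ and $\beta_{j}$. We have
$$
(y_{i}+y_{k})(y_{j}+y_{k})>(y_{i}+2\sqrt{t})(y_{j}+2\sqrt{t})>4\sqrt{t}(y_{i}+y_{j}),
$$
and the differences between the $\theta_{i}$ are $1.356\ldots$, $1.692\ldots$ and
$3.048\ldots$. Hence
$$
1=\frac{(y_{i}+y_{j})|\theta_{i}-\theta_{k}||\theta_{j}-\theta_{k}|}{(y_{i}+y_{k})(y_{j}+y_{k})}
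<\frac{5.2}{4\sqrt{t}},
$$
so that $t<2$.
\end{proof}

\begin{lem}
\label{lem:M}
{\rm (a)} $\langle u_{c},u_{e} \rangle \equiv (p+1)/4+M(c/e) \bmod 2$ and $M(a)=M(1/a)$.

\noindent
{\rm (b)} $\Tr \left( u_{1}^{-1}u_{a}^{-1} \right)=(p^{2}-1)/8-pM(a)$.

\noindent
{\rm (c)} If $ce$ is even, then $J(c/e)$ has length $1/8$. In all cases, the parity
of $M_{n}(c/e)$ depends only on $n$ modulo ${\rm lcm}(16,4c,4e)$.
\end{lem}

\begin{proof}
(a) Each $u_{c}$ is negative at exactly $(p+1)/4$ embeddings. So $u_{c}$ and $u_{e}$
are both negative at $(p+1)/4-M(c/e)$ embeddings, and this number is symmetric
in $c$ and $e$.

(b) We have $1/u_{1}=-\sum_{|m|<p/4} \zeta^{4m}$, a sum of $g$ terms. There are
$g-2M(a)$ pairs $(m,m')$ in this range with $m+am' \equiv 0 \bmod p$. Summing over
the primitive $p$-th roots of unity shows that twice the trace is $p(g-2M(a))-g^{2}$.

(c) If $ce$ is even, then $x \mapsto 1/2-x$ preserves one of $\cos 2\pi cx$ and
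$\cos 2\pi ex$ and negates the other, which gives the length. Next,
\begin{equation}
\label{eq:floor}
M_{n}(c/e)=\sum_{x} \pm \lfloor nx \rfloor,
\end{equation}
where $x$ runs over the endpoints of the intervals forming $J(c/e)$, with the plus
sign at right endpoints. These are multiples of $1/(4c)$ or $1/(4e)$. Let
$P={\rm lcm}(16,4c,4e)$. Replacing $n$ by $n+P$ adds $\sum \pm Px$ to
\eqref{eq:floor}. This equals $P/8$ if $ce$ is even, and every $Px$ is even if $ce$
is odd.
\end{proof}

\begin{lem}
\label{lem:three}
Suppose that $p \equiv 11 \bmod 12$ and let $q$ be a power of $2$ with
$1 \leq q \leq 2^{\nu-1}$. Then $M(3/q)+M(1/q)$ is odd if and only if $q=2^{\nu-1}$.
\end{lem}

\begin{proof}
For $c=1,3$, the set $J(c/q)$ is the part of $I_{c}$ where $\cos 2\pi qx>0$, with
$$
I_{1}=(1/4,1/2) \quad \mbox{and} \quad I_{3}=(1/12,1/4) \cup (5/12,1/2).
$$
For $0<x \leq 1/2$, we have $\lfloor px \rfloor=(p+1)x-1$ if $(p+1)x \in \bZ$, and
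$\lfloor px \rfloor=(p+1)x-1/2$ if $(p+1)x \in 1/2+\bZ$.

If $q<2^{\nu-1}$, every endpoint in \eqref{eq:floor} is of the first kind. So
$M(3/q)=M(1/q)=(p+1)/8$ when $q>1$, while $M(1)=0$ and $M(3)=(p+1)/6$ are both even.

If $q=2^{\nu-1}$, the zeros of $\cos 2\pi qx$ are of the second kind. Hence
$$
M(c/q)=(p+1)/8-(r_{c}-l_{c})/2,
$$
where $r_{c}$ and $l_{c}$ count the right and left endpoints of $I_{c}$ at which
$\cos 2\pi qx>0$. For $q=2$, we have $(r_{1},l_{1})=(1,0)$ and $(r_{3},l_{3})=(1,2)$.
For $q \geq 4$, we have $(r_{1},l_{1})=(1,1)$ and $(r_{3},l_{3})=(2,0)$. In both
cases $M(3/q)-M(1/q)=\pm 1$.
\end{proof}

The last two lemmas are needed only for Theorem~\ref{thm:class}. Put $y=1/u_{1}$
and let $\cU$ be the multiplicative group of those elements of $\cO_{2}$ of the form
$$
1+\sum_{h \geq 1} 2^{h}P_{h}(y^{2}), \quad
\mbox{with $P_{h} \in \bZ[X]$ and $\deg P_{h} \leq 2h$.}
$$

\begin{lem}
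\label{lem:trace}
Suppose that $p \equiv 15 \bmod 16$. If $k \geq 3$ is odd and $\phi \in y^{k}\cU$, then
$$
v(\Tr \phi) \geq \nu-1-\lambda(k+1),
$$
with equality when $k=7$. Also $v \left( \Tr (w_{1}^{-1}w_{2}^{-1}) \right)=\nu-3$.
\end{lem}

\begin{proof}
Put $\mu=(p+1)/4$ and $L_{k}=\Tr y^{k}$. The minimal polynomial of $u_{1}$ is the sum
$\Psi=\Psi_{0}+\Psi_{1}$ of two consecutive Chebyshev polynomials of the second kind.
Here $\Psi_{0} \in \bZ[X]$ is even with $\Psi_{0}(0)=\pm 1$, and
$$
\Psi_{1}=\pm \sum_{j \geq 0} (-1)^{j}o_{j}X^{2j+1}, \quad o_{j}=\binom{\mu+j}{2j+1}.
$$
Taking the even part of $-\Psi'/\Psi=\sum_{k \geq 1} L_{k}X^{k-1}$ gives
$$
\sum_{j \geq 0} L_{2j+1}X^{2j}=\frac{\Psi_{0}'\Psi_{1}-\Psi_{0}\Psi_{1}'}{\Psi_{0}^{2}-\Psi_{1}^{2}}.
$$
So $L_{2j+1}$ is $\pm (2j+1)o_{j}$ plus an integer combination of $o_{0},\ldots,o_{j-1}$.
Now
$$
(2j+1)\binom{2j}{j}o_{j}=\mu \binom{\mu+j}{j}\binom{\mu-1}{j},
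$$
and $v\binom{2j}{j}$ is the sum of the binary digits of $j$, which is at most
$\lambda(j+1)$. Hence $v(L_{k}) \geq \nu-1-\lambda(k+1)$ for all odd $k$. Since $4|\mu$,
the two binomial coefficients on the right are odd for $j=1$ and $3$. Therefore
$v(L_{3})=\nu-3$ and $v(L_{7})=\nu-4$.

For $\phi \in y^{k}\cU$, the difference $\Tr \phi-L_{k}$ is a convergent sum of integer
multiples of numbers $2^{h}L_{k'}$, with $h \geq 1$, $k'$ odd and $k' \leq k+4h$. We
have $k+1+4h \leq 2^{h}(k+1)$, with strict inequality for $k=7$. This proves the
first statement.

Finally, $w_{1}^{-1}w_{2}^{-1}=y^{3}/(1-4y^{2})$ has trace $\sum_{h \geq 0} 4^{h}L_{3+2h}$,
and each term with $h \geq 1$ has valuation greater than $\nu-3$.
\end{proof}

\begin{lem}
\label{lem:residue}
If $p \equiv 15 \bmod 16$, then
$$
\Tr \left( u_{1}^{-3}u_{4}^{-1}+u_{1}^{-1}u_{4}^{-3} \right)=-(p+1)(p^{2}-p+2)/32.
$$
\end{lem}

\begin{proof}
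The trace is $\frac{1}{32} \sum_{k=1}^{p-1} f(2\pi k/p)$, where
$f(x)=\sec^{3}x \sec 4x+\sec x \sec^{3} 4x$. The function $f(x)/\sin px$ has period
$\pi$ and tends to $0$ as $|{\rm Im}\, x| \to \infty$, so its residues modulo $\pi$ sum
to zero.

The residue at $2\pi k/p$ is $f(2\pi k/p)/p$ for $0 \leq k<p$, and the residue at
$\pi/2$ is $(p^{2}+19)/2$. As $p \equiv -1 \bmod 16$, the residue at $x=l\pi/8$, for
$l=1,3,5,7$, is
$$
\frac{(-1)^{(l-1)/2}}{\sin 2x}
\left( \frac{\sec^{2}x}{2}+\frac{p^{2}+2p+17+2\tan^{2}x+2p^{2}\cot^{2}x}{64} \right).
$$
Using $\tan^{2}(\pi/8)=3-2\sqrt{2}$, we find that these four add up to $(p^{2}-17)/2$.
Thus $\sum_{k=0}^{p-1} f(2\pi k/p)=-p(p^{2}+1)$, and it remains to subtract $f(0)=2$.
\end{proof}

\section{Proof of Proposition~\ref{prop:1}}

\subsection{Proof of part (i)}

Write $t+1=ds^{2}$ with $d$ squarefree and $s>0$. By Lemma~\ref{lem:ideal},
$p \nmid d$. Put $\bL=\bQ(\sqrt{-d},\zeta)$,
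$$
r=\sqrt{-d}/\sqrt{-p} \quad \mbox{and} \quad \varpi=w_{1}/\sqrt{-p} \in \bK.
$$
The maximal real subfield of $\bL$ is $\bF=\bK(r)$, a quadratic extension of $\bK$. It
contains
$$
\delta=1+\frac{2s\sqrt{-d}}{w_{1}}=1+\frac{2sr}{\varpi},
$$
whose conjugate $\delta'$ over $\bK$ satisfies
\begin{equation}
\label{eq:delta}
\delta+\delta'=2 \quad \mbox{and} \quad \delta\delta'=\theta_{1}/w_{1}^{2}.
\end{equation}

We first construct some units of $\bF$. Let $-D$ be the discriminant of
$\bQ(\sqrt{-d})$, let $\Phi$ be the minimal polynomial over that field of a primitive
$D$-th root of unity, and put
$$
\eta_{j}=\zeta^{-j \deg \Phi}\Phi(\zeta^{2j})=\prod_{\Phi(\xi)=0} \left( \zeta^{j}-\xi\zeta^{-j} \right)
\qquad (p \nmid j).
$$
This is a unit of $\bL$, as $pD$ is not a prime power. Neither
$\overline{\eta_{j}}/\eta_{j}$ nor the class of $\eta_{j}$ modulo $1-\zeta$ depends on $j$. So
every $\eta_{j}/\eta_{l}$ is a unit of $\bF$ that is congruent to $1$ at the primes above $p$.
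The product formula for the $D$-th cyclotomic polynomial gives
$$
\Nm_{\bL/\bQ(\zeta)} \eta_{j}=\prod_{e|D} w_{jD/e}^{\mu(e)},
$$
where $\mu$ here is the M\"obius function.

Let $\eta=\eta_{1}$ if $D$ is even and $\eta=\eta_{2}/\eta_{1}$ if $D$ is odd. Since
$w_{2k}/w_{k}=u_{k}$, the norm of $\eta$ is, up to squares in $\bK$, a conjugate of
$$
\Upsilon=\prod_{e|d_{0}} u_{e}.
$$
Identify $G$ with $\Gal(\bL/\bQ(\sqrt{-d},\sqrt{-p}))$ and with $\Gal(\bF/\bQ(r))$.
For $\sigma \in G$, put $\varepsilon=\sigma(\eta)/\eta$. Then $\varepsilon$ is a unit of $\bF$, it
is a local square at the primes above $p$, and $\Nm_{\bF/\bQ(r)}\varepsilon=1$.

Next we examine $\delta$ at the primes above $2$. Put $\vartheta=u_{2}$, $u_{1}$ or $1$
according as $t \equiv 1$, $2$ or $3 \bmod 4$. We claim that, at each such prime,
$\delta\vartheta$ is a square times a number congruent to $1$ modulo $4$.

\vspace{1.0mm}

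\noindent
\underline{Case 1:} $t \equiv 2 \bmod 4$

Here $s$ is odd and $d \equiv 3 \bmod 4$, so $s\sqrt{-d} \equiv 1 \bmod 2$. Hence
$$
\delta \equiv 1+2/u_{1}=u_{(p+1)/2}^{2}/u_{1} \bmod 4.
$$

\noindent
\underline{Case 2:} $t$ odd

The series $S_{0}=S((t+1)/w_{1}^{2})$ converges in $\cO_{2}$, and $S_{0}^{2}=\delta\delta'$.
By \eqref{eq:delta},
$$
(\delta+S_{0})^{2}=4\delta \, \frac{1+S_{0}}{2}, \quad \mbox{where} \quad
\frac{1+S_{0}}{2} \equiv 1+\frac{t+1}{w_{1}^{2}} \bmod 4.
$$
Modulo $4$, the last expression is $1$ if $t \equiv 3 \bmod 4$, and is
$1-2/u_{1}^{2}=u_{2}/u_{1}^{2}$ if $t \equiv 1 \bmod 4$. This proves the claim.

\vspace{1.0mm}

Now consider the Hilbert symbols $(\delta\vartheta,\varepsilon)$ at the places of $\bF$. They
are trivial above $2$, since $\sqrt{\delta\vartheta}$ generates an unramified extension
there and $\varepsilon$ is a unit. They are trivial above $p$, where $\varepsilon$ is a square.
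At any other finite place, $\delta$ and $\delta'$ are integral and coprime, so $\delta$ has
even valuation by \eqref{eq:delta} and Lemma~\ref{lem:ideal}. The symbol is again
trivial. By Hilbert reciprocity, the product over the real places is $1$.

At every real place, $(2sr/\varpi)^{2}=4(t+1)/(4-u_{1}^{2})>1$, so $\delta$ has the sign of
$r\varpi$. The symbols $(r,\varepsilon)$ at the real places have product $1$, because
$\Nm_{\bF/\bQ(r)}\varepsilon=1$. We are left with
$$
\langle \vartheta\varpi, \Nm_{\bF/\bK}\varepsilon \rangle=0.
$$
As $\sigma$ was arbitrary, $\langle \vartheta\varpi,\sigma_{a}\Upsilon \rangle$ does not depend on $a$.

By $G$-invariance, the same holds with $\vartheta\varpi$ replaced by $\sigma_{2}(\vartheta\varpi)$
or by $-1$. Since $\sigma_{2}\varpi=\pm u_{1}\varpi$, it also holds with $\vartheta\varpi$ replaced
by $u_{1}\vartheta\sigma_{2}(\vartheta)$. Up to squares, this number is $u_{1}u_{2}u_{4}$, $u_{2}$ or
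$u_{1}$ according as $t \equiv 1$, $2$ or $3 \bmod 4$. Part~(i) now follows from
Lemma~\ref{lem:M}(a).

\subsection{Proof of part (ii)}

The sum of the binary digits of $k$ and of $l$ is at least that of $k+l$, and this
is at least $v(k+l+1)$. So
\begin{equation}
\label{eq:integral}
\frac{1}{k+l+1}\binom{2k}{k}\binom{2l}{l} \in \bZ_{2},
\end{equation}
and hence $c_{j}(a) \in \bZ_{2}$.

By class field theory, $\sigma_{a}$ preserves every quadratic extension of $\bK$ that is
unramified at all places. So Lemma~\ref{lem:ideal} gives
$\theta_{a}/\theta_{1}=\rho^{2}$ with $\rho \in \bK$. As $\theta_{a} \equiv \theta_{1} \not\equiv 0 \bmod \fp$,
we may choose the sign so that $\rho \equiv 1 \bmod \fp$. Put
$$
R=(1-\rho)/(1+\rho).
$$
The numbers $(1 \pm \rho)\sqrt{\theta_{1}}$ are algebraic integers whose product,
$\theta_{1}-\theta_{a}$, generates $\fp$, and $1+\rho$ is a unit at $\fp$. Thus $R$
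generates $\fp$ and
\begin{equation}
\label{eq:NR}
\Nm R=\pm p.
\end{equation}

We now identify $\rho$ in $\cO_{2}$. Put
$$
b_{k}(Z)=x_{k}S(Z/x_{k}^{2}) \quad \mbox{and} \quad
\varrho(Z)=b_{a}(Z)/b_{1}(Z) \in (x_{a}/x_{1}) \left( 1+2Z\cO_{2}[[Z]] \right).
$$
Since $z$ is even, $\varrho(z)$ converges, and $\varrho(z)^{2}=\rho^{2}$. So
$\rho=\epsilon\varrho(z)$, where $\epsilon=\pm 1$ in each completion above $2$. As $\sigma_{2}$
preserves each of these completions, it fixes $\epsilon$.

Let $f$ be the order of $2$ in $G$, which is odd, and put
$\Pi(x)=\prod_{i=0}^{f-1} \sigma_{2}^{i}(x)$. Since $a$ is a power of $2$, we have
$\Pi(\sigma_{a}(x)/x)=1$ for all $x \in \cO_{2}^{*}$. Hence $\Pi(\rho)^{2}=1$, and reduction
modulo $\fp$ gives $\Pi(\rho)=1$. Also $\Pi(\varrho(z))=\Pi(x_{a}/x_{1})$, which is $1$ for
even $t$. For odd $t$, Lemma~\ref{lem:prime} gives $p \equiv 7 \bmod 8$. Then $2$ is a
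quadratic residue modulo $p$ and $-1$ is not, so $2^{f} \equiv 1 \bmod p$ and again
$\Pi(w_{a}/w_{1})=1$. Therefore $\epsilon=\epsilon^{f}=\Pi(\epsilon)=1$, and $\rho=\varrho(z)$.

Put $Q(Z)=(1-\varrho(Z))/(1+\varrho(Z))$, so that $Q(z)=R$. We have
$1-\varrho(0)^{2}=w_{1+a}w_{1-a}/x_{1}^{2}$. If $t$ is even, this generates $\fp$ and
$\varrho(0) \equiv 1 \bmod \fp$, so $\Nm Q(0)=\pm p$. If $t$ is odd, it is a unit, so
$\Nm Q(0)=\pm 1$. In both cases $1 \pm \varrho(0)$ are units of $\cO_{2}$, and so
$Q(Z)/Q(0) \in 1+2Z\cO_{2}[[Z]]$.

From $b_{k}^{2}=x_{k}^{2}+4Z$, we get $b_{k}'=2/b_{k}$, and hence
$$
\frac{Q'}{Q}=-\frac{4}{b_{1}b_{a}}, \quad \mbox{where} \quad
\frac{1}{b_{k}}=\sum_{l \geq 0} (-1)^{l}\binom{2l}{l}x_{k}^{-2l-1}Z^{l}.
$$
Integrating, putting $Z=z$ and taking traces, we obtain
$$
\log \Nm R-\log \Nm Q(0)=-4\sum_{j \geq 1} c_{j}(a)z^{j}.
$$
With \eqref{eq:NR} and the values of $\Nm Q(0)$, this is \eqref{eq:series}.

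\section{Proof of Theorem~\ref{thm:families}}

By Lemmas~\ref{lem:prime} and \ref{lem:7}, we may suppose that $n=p>7$ and seek a
contradiction. Since $ds^{2} \not\equiv 1 \bmod 4$, Proposition~\ref{prop:1}(i) applies,
with $d_{0}=1$ or $3$. Let $M^{*}=E$ if $t \equiv 1 \bmod 4$ and $M^{*}=M$ otherwise.

\vspace{1.0mm}

\noindent
\underline{Case 1:} $p \equiv 2 \bmod 3$

For either value of $d_{0}$, the parity of $M^{*}(a)+M^{*}(3a)$ does not depend on
$a$. The sum of these numbers over $G$ is even and $|G|$ is odd, so they are all even.

Take $a=1/2^{\nu-1}$. If $M^{*}=M$, this contradicts Lemma~\ref{lem:three} at once.
If $M^{*}=E$, then $t$ is odd, so $\nu \geq 3$ by Lemma~\ref{lem:prime}. Applying
Lemma~\ref{lem:three} with $q=2^{\nu-1}$, $2^{\nu-2}$ and $2^{\nu-3}$, we find that
$E(a)+E(3a)$ is odd, again a contradiction.

\vspace{1.0mm}

\noindent
\underline{Case 2:} $p \equiv 1 \bmod 3$

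By Lemma~\ref{lem:prime}, we have $d=2$, and then $p \equiv 7 \bmod 24$ as $t$ is odd.
Here $M^{*}$ has constant parity, and hence so does $E$. Since $E(1/2)=2M(2)$, every
$E(a)$ is even.

As $p \neq 7$, either $p \equiv 31 \bmod 48$ or $p$ is congruent to one of $55$, $103$,
$151$, $199$, $247$, $295$ modulo $336$. The classes $151$, $199$ and $247$ reduce to
$39$, $87$ and $23$ modulo $112$. So $p \equiv n_{0} \bmod P$ for one of the rows of the
following table, whose entries can be read off from \eqref{eq:floor}.
$$
\begin{array}{r|r|c|rrr}
n_{0} & P & a & M_{n_{0}}(a) & M_{n_{0}}(2a) & M_{n_{0}}(4a) \\ \hline
31  & 48  & 3/4  & 4  & 4  & 5  \\
23  & 112 & 7/2  & 4  & 3  & 2  \\
39  & 112 & 7/2  & 5  & 6  & 4  \\
87  & 112 & 7    & 12 & 11 & 10 \\
55  & 336 & 21   & 6  & 6  & 7  \\
103 & 336 & 21/2 & 10 & 12 & 13 \\
295 & 336 & 7/6  & 38 & 35 & 38
\end{array}
$$
In each row, the last three entries have an odd sum. By Lemma~\ref{lem:M}(c),
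$E(a)$ is odd, and this contradiction proves the Theorem.

\section{Proof of Theorem~\ref{thm:class}}

Again we may suppose that $n=p>7$. Let $H$ be the set of all $a$ satisfying the
hypotheses of Proposition~\ref{prop:1}(ii). Since $w_{k} \equiv u_{k} \bmod 2$,
Lemma~\ref{lem:M}(b) gives
$$
c_{1}(a) \equiv (p^{2}-1)/8+M(a) \bmod 2.
$$
Divide \eqref{eq:series} by the non-zero even integer $z$. We see that $c_{1}(a)$ has
the same parity for all $a \in H$, and is even if $t$ is even. By
Lemma~\ref{lem:prime}, $t$ is even when $p \equiv 3 \bmod 8$. Hence
\begin{equation}
\label{eq:parity}
\mbox{$M$ has constant parity on $H$, and is odd there if $p \equiv 3 \bmod 8$.}
\end{equation}

Now assume that $\sigma_{2}$ acts trivially on $\cC$, so that $2,4,8 \in H$.

\vspace{1.0mm}

\noindent
\underline{Case 1:} $p \not\equiv 15 \bmod 16$

We use Lemma~\ref{lem:M}(c). If $p \equiv 3 \bmod 16$, then $M(2)$ is even, as
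$M_{3}(2)=0$. If $p \equiv 11 \bmod 16$, then $M(4)$ is even, as $M_{11}(4)=2$. If
$p \equiv 7 \bmod 16$, then $M(2)$ is odd and $M(8)$ is even, as $M_{7}(2)=1$,
$M_{7}(8)=0$ and $M_{23}(8)=4$. Each of these contradicts \eqref{eq:parity}.

\vspace{1.0mm}

\noindent
\underline{Case 2:} $p \equiv 15 \bmod 16$ and $t$ is odd

Take $a=2$. Since $w_{1}^{2}=y^{-2}(1-4y^{2})$ and $w_{2}=w_{1}/y$, we have
$$
w_{1}^{-2k-1}w_{2}^{-2l-1} \in y^{2k+4l+3}\cU.
$$
From Lemma~\ref{lem:trace} and \eqref{eq:integral},
$$
v(c_{1})=\nu-3, \quad v(c_{2})=\nu-4 \quad \mbox{and} \quad v(c_{j}) \geq \nu-3-\lambda(j).
$$
So $v(c_{j}z^{j}) \geq \nu-1$ for $j \geq 3$. If $4|z$, the same holds for $j=1$ and $2$.
If $v(z)=1$, then $c_{1}z$ and $c_{2}z^{2}$ both have valuation $\nu-2$, so their sum
has valuation at least $\nu-1$.

The left side of \eqref{eq:series} therefore has valuation at least $\nu-1$. But
the right side has valuation $\nu-2$.

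\vspace{1.0mm}

\noindent
\underline{Case 3:} $p \equiv 15 \bmod 16$ and $t$ is even

Take $a=4$. As $J(4)=(1/16,3/16)$, we have $M(4)=(p+1)/8$, and
Lemma~\ref{lem:M}(b) gives $c_{1}=-(p+1)/8$. Lemma~\ref{lem:residue} gives
$c_{2}=(p+1)(p^{2}-p+2)/32$. So $v(c_{1})=v(c_{2})=\nu-3$.

Since $u_{4}=y^{-4}(1-4y^{2}+2y^{4})$, we have
$u_{1}^{-2k-1}u_{4}^{-2l-1} \in y^{2k+8l+5}\cU$. Lemma~\ref{lem:trace} then gives
$$
v(c_{j}) \geq \nu-1-\lambda(8j-2),
$$
which is at least $\nu-1-j$ for $j \geq 4$. For $j=3$, the numbers in
\eqref{eq:integral} are even, so $v(c_{3}) \geq \nu-4$.

Thus $v(c_{j}t^{j-1}) \geq \nu-2>v(c_{1})$ for all $j \geq 2$. As $t \neq 0$, the left side
of \eqref{eq:series} is not zero. This last contradiction proves the Theorem.

\section{Proof of Corollaries~\ref{cor:AB} and \ref{cor:1000}}

Let $A$ be a non-square and let $(X_{1},Y_{1})$ be the least positive solution of
\eqref{eq:AB}. Put $t=AX_{1}^{4}-1$. The positive solutions then correspond, through
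$X^{2}=X_{1}^{2}V_{n}(t)$, to the odd $n \geq 1$ for which $V_{n}(t)$ is a square (see
Section~2 of \cite{A}).

If $A$ is as in Corollary~\ref{cor:AB}, then Theorem~\ref{thm:families} shows that a
second solution requires $t=1$ or $t=m^{2}+m$. The first means that $(A,B)=(2,1)$,
where $X=1$ and $X=13$ both occur. Conversely, a solution with $AX^{4}=m^{2}+m+1$
gives another with $X$ replaced by $(2m+1)X$. This proves Corollary~\ref{cor:AB}.

For Corollary~\ref{cor:1000}, we use the following data on the $2$-part of
$h_{p}^{+}$ (see \cite{C} and the table in \cite{S}). Among the primes
$p \equiv 3 \bmod 4$ with $p<1000$, it equals $4$ for $p=163$, $547$ and $607$, it
equals $8$ for $p=491$ and $827$, and it equals $1$ otherwise. By
Theorem~\ref{thm:class}, only these five primes remain. We show that each violates
\eqref{eq:parity}, whose proof assumed only that $V_{p}(t)$ is a square.

For the first three, $G$ acts on $\cC$ through a group of order dividing $3$, so $H$
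contains all powers of $8$ that are non-trivial in $G$. We have $M_{163}(8)=20$ and
$M_{547}(8)=68$, both even. For $p=607$, the element $8$ generates the subgroup of
cubes of $G$, which has prime order $101$. Here $M_{607}(8)=76$ and $M_{607}(27)=77$
have opposite parity.

For $p=491$ and $827$, the order of $G$ is prime to $6$ and the order of the
automorphism group of $\cC$ divides $168$. So $H$ contains all powers of $2^{7}$
that are non-trivial in $G$. We have $2^{77} \equiv -12 \bmod 491$ and
$2^{259} \equiv 24 \bmod 827$, while $M_{491}(12)=60$ and $M_{827}(24)=104$ are both even.
This completes the proof.

\end{document}
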